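\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\intx}{\mathring{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\bxo}{\p X\times_0\p X}
\newcommand{\La}{\Lambda}
\newcommand{\wtla}{\widetilde{\Lambda}}

\begin{document}
\title[Horoballs and the scattering operator]{Horoballs and the Scattering Operator on Asymptotically Hyperbolic Manifolds}
\author{Claude}
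\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S\'a Barreto and Wang that the scattering operator of an asymptotically hyperbolic manifold is a Fourier integral operator associated with the scattering relation, and of their formula for its kernel. The kernel is a product of two radiation fields, integrated over the intersection of two horoballs. This intersection is compact, and a dilation keeps it compact at the blown-up diagonal. No hypothesis on trapped geodesics is used.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to derive the microlocal structure of the scattering operator $\cS$ of an asymptotically hyperbolic manifold (AHM) from finite speed of propagation and the ordinary calculus of Fourier integral operators. The structure was found by S\'a Barreto and Wang \cite{SaWa}. They express the kernel of $\cS$ as a double limit of the wave kernel, and they show that it is a Lagrangian distribution on the space obtained by blowing up the diagonal of $\p X\times\p X$. We reprove both statements, as Theorems \ref{formula} and \ref{main} below.

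Radiation fields go back to Friedlander \cite{Fr} and, on hyperbolic space, to Lax and Phillips \cite{LP}. On an AHM they were constructed by S\'a Barreto \cite{Sa}. The stationary theory rests on the work of Mazzeo and Melrose \cite{MM}; see Joshi and S\'a Barreto \cite{JS} and Graham and Zworski \cite{GZ}. The method of \cite{SaWa} is to continue the Lagrangian of the wave kernel, and then its symbol, to all faces and corners of the stretched product $X\times_0X$ of \cite{MM}. Related constructions for the semiclassical resolvent are due to Melrose, S\'a Barreto and Vasy \cite{MSV}, Chen and Hassell \cite{CH} and Wang \cite{Wa}.

The work closest to our method is that of S\'a Barreto and Wunsch \cite{SaWu}. They proved that on a non-trapping AHM the radiation field of compactly supported data is a Fourier integral operator. They also remarked that, because this result is local in the interior variable, they could not reach the scattering matrix by a composition, as Guillemin \cite{Gu} had done for compact perturbations of Euclidean space. We show that the local result is enough. The kernel of the radiation field at a boundary point is supported in a horoball, and horoballs at distinct points have compact intersection. When the two points approach each other we dilate by their distance, which then becomes a smooth parameter in the metric.

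Let $X$ be a compact manifold with boundary, of dimension $n+1$. A metric $g$ on its interior $\intx$ is asymptotically hyperbolic if, in a collar neighborhood $[0,\varepsilon)_x\times\p X$ of the boundary,
\begin{equation}\label{metric}
g=\frac{dx^2+h(x)}{x^2},
\end{equation}
with $h(x)$ a family of metrics on $\p X$ that is smooth up to $x=0$. We fix such an $x$, and we use the Riemannian measures of $g$ and $h(0)$ to identify kernels and half-densities with distributions. Put $L=\Delta_g-n^2/4$. The point spectrum of $L$ consists of finitely many negative eigenvalues $-\mu_j^2$, $\mu_j>0$, and the corresponding real orthonormal eigenfunctions $\phi_j$ lie in $x^{n/2+\mu_j}C^\infty(X)$; see \cite{MM,Ma,Bo}. We write $\phi_j^0=x^{-n/2-\mu_j}\phi_j|_{\p X}$, and $L^2_\ac$ for the orthogonal complement of the $\phi_j$.

For $f=(f_1,f_2)$, let $u$ solve $(\p_t^2+L)u=0$ with $(u,\p_tu)|_{t=0}=f$. Let $E_\ac$ be the completion of $(C_0^\infty(\intx)\cap L^2_\ac)^2$ in the norm
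\[
\|f\|_E^2=\tfrac12\big(\langle Lf_1,f_1\rangle+\|f_2\|^2\big).
\]
By \cite{Sa}, for $f\in(C_0^\infty(\intx)\cap L^2_\ac)^2$ the limits
\begin{equation}\label{rad}
\cR_\pm f(s,y)=\lim_{x\to0}x^{-n/2}\p_tu(s\mp\log x,x,y)
\end{equation}
exist locally uniformly, and $\cR_\pm$ extend to unitary maps $E_\ac\to L^2(\R\times\p X)$ which satisfy
\[
\cR_\pm(u(t),\p_tu(t))(s,y)=\cR_\pm f(s+t,y).
\]
This is what one needs to define the scattering operator $\cS=\cR_+\cR_-^{-1}$, and apart from the facts about $\phi_j$ it is all that we take from scattering theory. As $\cS$ commutes with translations in $s$, its kernel has the form $K_\cS(s,y,s',y')=\cK(s-s',y,y')$.

Let $E_+(t,z,z')$ be the forward fundamental solution of $\p_t^2+L$, so that $\p_tE_+$ is the kernel of $\cos(t\sqrt L)$ for $t>0$. The first result is the following formula.

\begin{theorem}\label{formula}
On any AHM, with $z=(x,y)$ and $z'=(x',y')$,
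\begin{equation}\label{double}
K_\cS(s,y,s',y')=2\lim_{x\to0}\lim_{x'\to0}(xx')^{-n/2}\p_tE_+(s-s'-\log x-\log x',z,z').
\end{equation}
This means that there are bounded operators $\cM(t):L^2(\R\times\p X)\to L^2_\ac$ such that, for all $\psi\in L^2_\ac$ and $F\in L^2(\R\times\p X)$,
\begin{gather*}
\lim_{x'\to0}x'^{-n/2}\int_X\p_tE_+(t-s'-\log x',z,z')\psi(z)\dvol_g(z)=(\cM(t)^*\psi)(s',y'),\\
\lim_{x\to0}2x^{-n/2}(\cM(s-\log x)F)(x,y)=\cS F(s,y).
\end{gather*}
The limits hold in $\mathcal D'(\R;L^2(\p X))$.
\end{theorem}

To state the main theorem we need the scattering relation. Suppose that a unit speed geodesic $\gamma$ tends to $y_\pm\in\p X$ as $t\to\pm\infty$. Let $\eta_\pm$ be the limits of the $dy$ component of the covector $\dot\gamma^\flat$, and let
\[
\ell(\gamma)=\lim_{t\to\infty}\big(2t+\log x(\gamma(t))+\log x(\gamma(-t))\big).
\]
These limits exist by the proof of Lemma \ref{rays}. With $\gamma$ ranging over all such geodesics, set
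\begin{equation}\label{La}
\La=\{(\ell(\gamma),y_+,y_-;\ \sigma,-\sigma\eta_+,\sigma\eta_-):\ \sigma\ne0,\ y_+\neq y_-\}\subset T^*(\R\times\p X\times\p X).
\end{equation}
Let $\beta:\bxo\to\p X\times\p X$ be the blow-up of the diagonal, and let $\rho$ be a defining function of its boundary, the front face. Pull $\La$ back by
\[
(s,m)\longmapsto(s+2\log\rho(m),\beta(m)),\qquad \rho(m)>0,
\]
and let $\La_{\p\pm}$ be the closure in $T^*(\R\times\bxo)\setminus0$ of the part where $\mp\sigma>0$. These are the sets called $\La^f_{\p\pm}$ in \cite{SaWa}, where they arise by following the bicharacteristics in the Lagrangian of the wave kernel to both of their ends, in the variable $t+\log x+\log x'-2\log\rho$.

\begin{theorem}\label{main}
On any AHM, $\La_{\p+}$ and $\La_{\p-}$ are disjoint conic Lagrangian submanifolds, smooth up to the front face and transversal to it. For $m$ in the interior of $\bxo$ and $(y,y')=\beta(m)$,
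\begin{equation}\label{mainformula}
\beta^*K_\cS(s,m,s')=\rho^{-n}\cA(s-s'-2\log\rho,m)-\sum_je^{\mu_j(s-s')}\phi_j^0(y)\phi_j^0(y'),
\end{equation}
where
\[
\cA\in I^{1/4}(\R\times\bxo,\La_{\p+})+I^{1/4}(\R\times\bxo,\La_{\p-}).
\]
This holds up to the front face: near each of its points, $\cA$ is the restriction to $\rho>0$ of a Lagrangian distribution of order $1/4$ defined for $\rho$ of both signs.
\end{theorem}

We compare these statements with the arXiv version of \cite{SaWa}. There Theorem \ref{main} is stated for non-trapping metrics; the abstract of the journal version no longer mentions that hypothesis. The constant in \eqref{double} is printed as $1/2$, and the weight $\rho^{-n}$ and the finite sum in \eqref{mainformula} are not displayed. For $\rho>0$ the weight and the sum are smooth and can be absorbed in $\cA$, which gives the formula as printed. At the front face they have to be kept. The sum would contribute powers $\rho^{n+2\mu_j}$ to $\cA$. The weight is already present on $\mathbb H^3$, where $E_+=\delta(t-d_g)/(4\pi\sinh d_g)$, so that for the round metric $h(0)$ and the chordal distance $|y-y'|$,
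\[
\cK(s,y,y')=\pi^{-1}|y-y'|^{-2}\,\delta'(s-2\log|y-y'|).
\]
The paper \cite{SaWa} also describes the kernel of $\cR_+$ uniformly on $\p X\times_0X$. We neither use nor reprove that result.

\section{The scattering operator and the cosine propagator}

In this section we prove Theorem \ref{formula} and factor $\cS$ through a single radiation field. We first extend \eqref{rad} to all data of finite energy.

\begin{lemma}\label{limit}
For every $f\in E_\ac$, the limit \eqref{rad} holds in $\mathcal D'(\R;L^2(\p X))$.
\end{lemma}

\begin{proof}
Let $\theta\in C_0^\infty(\R)$ and $w_T=\int\theta(s)\p_tu(s+T)\,ds$. Since
\[
\p_tu(t)=-\sin(t\sqrt L)\sqrt Lf_1+\cos(t\sqrt L)f_2
\]
and $\hat\theta$ decays rapidly, the spectral theorem gives $\|w_T\|_{H^1}\le c_\theta\|f\|_E$ for all $T$. The Sobolev inequality on unit intervals in $\log x$ gives $\|x^{-n/2}w(x,\cdot)\|_{L^2(\p X)}\le c\|w\|_{H^1}$. Thus the maps $f\mapsto x^{-n/2}w_{\mp\log x}(x,\cdot)$ are bounded from $E_\ac$ to $L^2(\p X)$ uniformly in $x$. They converge to $\int\theta(s)\cR_\pm f(s,\cdot)\,ds$ for a dense set of $f$, and hence for all $f$.
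\end{proof}

The operator we work with is
\begin{equation}\label{C}
\cC\psi(s,y)=\lim_{x\to0}x^{-n/2}\big(\cos(t\sqrt L)\psi\big)(x,y)\Big|_{t=s-\log x}.
\end{equation}
For $\psi\in L^2_\ac$ the limit is $\cR_+(0,\psi)$, by Lemma \ref{limit}. For $\psi=\phi_j$ we have $\cos(t\sqrt L)\phi_j=\cosh(\mu_jt)\phi_j$, and the limit is $\frac12e^{\mu_js}\phi_j^0$. So $\cC:L^2(X)\to L^2_{\mathrm{loc}}(\R\times\p X)$ is well defined, and
\begin{equation}\label{split}
\cC\psi=\cC_\ac\psi+\tfrac12\sum_j\langle\psi,\phi_j\rangle e^{\mu_js}\phi_j^0,\qquad \cC_\ac\psi=\cR_+(0,\Pi\psi),
\end{equation}
where $\Pi$ is the orthogonal projection onto $L^2_\ac$.

Let $\iota F(s,y)=F(-s,y)$. Replacing $u(t)$ by $-u(-t)$ in \eqref{rad} gives the first of the identities
\begin{equation}\label{two}
\iota\cR_-(f_1,f_2)=\cR_+(-f_1,f_2),\qquad \cC_\ac^*\cR_+(f_1,f_2)=\tfrac12f_2 .
\end{equation}
The second holds because $\langle\cR_+f,\cC_\ac\psi\rangle=\langle f,(0,\Pi\psi)\rangle_E=\frac12\langle f_2,\psi\rangle$.

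\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{limit}, the first limit equals $(\cC_\ac\psi)(t-s',y')$. We therefore set $\cM(t)F=\cC_\ac^*[F(t-\cdot)]$. Write $F=\cR_-f$. By \eqref{two},
\[
F(t-\cdot)=\iota\cR_-(u(t),\p_tu(t))=\cR_+(-u(t),\p_tu(t)),\qquad\text{so}\qquad \cM(t)F=\tfrac12\p_tu(t).
\]
By Lemma \ref{limit} again, the second limit is $\cR_+f=\cS F$.
\end{proof}

The same two identities give the factorization. Time reversal is used in a similar way in \cite{Sa,HS} to describe the range of $\cR_+(0,\cdot)$.

\begin{prop}\label{factor}
We have $\cS\iota=4\cC_\ac\cC_\ac^*-I$. Consequently, if
\[
\cK_0(s,y,y')=\cK(s,y,y')+\sum_je^{\mu_js}\phi_j^0(y)\phi_j^0(y'),
\]
then on the set $y\neq y'$ the kernel of $4\cC\cC^*$ is $\cK_0(s+s',y,y')$.
\end{prop}

\begin{proof}
By \eqref{two}, both $\cS\iota$ and $4\cC_\ac\cC_\ac^*-I$ send $\cR_+(f_1,f_2)$ to $\cR_+(-f_1,f_2)$. The kernel of $\cS\iota$ is $\cK(s+s',y,y')$, and that of $I$ vanishes for $y\ne y'$. The second assertion now follows from \eqref{split}, since $\cC_\ac\phi_j=0$.
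\end{proof}

\section{Horoballs and the underlying Lagrangians}

From now on $(M,g)$, with boundary at infinity $N$, is one of the following.
\begin{itemize}
\item $M=\intx$ and $N=\p X$. We shrink the collar and continue $x$ to a smooth positive function on $M$ with $|d\log x|_g\le1$, by replacing it with a concave function of $x$ that is eventually constant.
\item $M=(0,\infty)\times\R^n$ and $N=\R^n$. The metric has the form \eqref{metric}, and the matrix $h$ is smooth up to $x=0$ and constant outside a compact subset of the closed half-space.
\end{itemize}
In both cases $g$ is complete, and we continue $h$ smoothly to small negative $x$. The metric may depend smoothly on a parameter $p$, and all constants below are then locally uniform in $p$.

Let $\bar d$ be the distance on $M\cup N$ defined by the metric $x^2g$. For $s\in\R$ and $y\in N$ put
\[
\cB(s,y)=\{z\in M:\ x(z)\le e^s,\ \ \bar d(z,y)^2\le4e^sx(z)\}.
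\]
We call this set a horoball. It is a convenient enlargement of the domain of dependence of the radiation field, for which see \cite{LP,HS}.

\begin{lemma}\label{horo}
{\rm(i)} If $d_g(z,z')\le s-\log x(z)$, then $x(z')\le e^s$ and $\bar d(z,z')^2\le4e^sx(z')$.

{\rm(ii)} If $s,s'\le s_1$ and $y\ne y'$, then $\cB(s,y)\cap\cB(s',y')$ lies in the compact subset of $M$ where
\[
\bar d(z,y)\le2e^{s_1},\qquad x(z)\ge\tfrac1{16}e^{-s_1}\bar d(y,y')^2 .
\]
\end{lemma}

\begin{proof}
Join $z'$ to $z$ by a minimizing geodesic of $g$. As $|d\log x|_g\le1$, at distance $\tau$ from $z'$ along it we have $x\le\min(x(z')e^\tau,e^{s-\tau})$. Taking $\tau=0$ gives $x(z')\le e^s$. The length of the geodesic for $x^2g$ is $\int x\,d\tau$, and the integral of the minimum over all of $\R$ is $2(e^sx(z'))^{1/2}$. This proves (i). If $z$ lies in both horoballs, then $\bar d(y,y')\le4(e^{s_1}x(z))^{1/2}$, which gives (ii).
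\end{proof}

A \emph{ray} is a curve $t\mapsto(t,\gamma(t);\sigma,-\sigma\dot\gamma(t)^\flat)$ in $T^*(\R\times M)$, where $\gamma$ is a unit speed geodesic and $\sigma\neq0$. The rays are the null bicharacteristics of $\p_t^2+L$. In the collar we use the coordinates $s=t+\log x$, $x$, $y$, with dual variables $\sigma,\xi,\eta$. The principal symbol of $\p_t^2+L$ is then $xq$, where
\[
q=2\sigma\xi+x\xi^2+x|\eta|^2,\qquad |\eta|=|\eta|_{h(x)}.
\]

\begin{lemma}\label{rays}
{\rm(i)} Let $\delta>0$ be small. Suppose that a ray has $x>2\delta$ at $t=0$ and $x<\delta$ at some later time. Then $x$ decreases to $0$ from that time on, and the ray continues to a null bicharacteristic of $q$ that is parametrized by $x\in[-\delta,\delta]$. On it,
\begin{equation}\label{bound}
|\eta|\le\frac{3|\sigma|}{4\delta}\qquad\text{and}\qquad H_qx\neq0 .
\end{equation}

{\rm(ii)} Each $\alpha=(s,y,\sigma,\eta)\in T^*(\R\times N)$ with $\sigma\ne0$ is the limit of these four components, as $t\to+\infty$, along exactly one ray. Its geodesic satisfies $\gamma(t)\in\cB(s,y)$ for $t\ge0$. The map
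\[
\kappa(\alpha)=(\gamma(0),-\sigma\dot\gamma(0)^\flat)\in T^*M\setminus0
\]
is a homogeneous local symplectomorphism, and it is injective on each of the sets $\pm\sigma>0$.
\end{lemma}

\begin{proof}
Along a ray, $\frac d{dt}\log x=-(\sigma+x\xi)/\sigma$. Call the ray outgoing where this is negative. There the equation $q=0$ takes the form
\[
\xi+H=0,\qquad H=\frac{x|\eta|^2}{\sigma(1+\nu)},\qquad \nu=\frac{\sigma+x\xi}{\sigma}=\Big(1-\frac{x^2|\eta|^2}{\sigma^2}\Big)^{1/2}.
\]
The function $H$ is smooth for $|x||\eta|<|\sigma|$, including at $x=0$. With $x$ as the parameter, outgoing rays are the trajectories in $T^*(\R\times N)$ of the Hamiltonian $H$. Since $H$ is a function of $x$, $\sigma$ and $|\eta|^2$, along a trajectory $\sigma$ is constant and
\[
\tfrac d{dx}|\eta|^2=(\p_xh^{-1})(\eta,\eta)=O(|\eta|^2).
\]
So if $\delta$ is small, $|\eta|$ varies by a factor of at most $3/2$ over $|x|\le2\delta$, and $x|\eta|$ is nondecreasing on $[0,2\delta]$. In particular $\nu$ does not decrease as $x$ decreases to $0$. A ray that is outgoing at some point with $x\le2\delta$ therefore stays outgoing, and it continues smoothly through $x=0$.

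For the ray in (i), let $t_0$ be the last time before the given one at which $x=2\delta$. By the mean value theorem the ray is outgoing at times arbitrarily soon after $t_0$, and hence at all $t>t_0$. At $t_0$ we have $2\delta|\eta|\le|\sigma|$. This gives the bound on $|\eta|$, so $|x||\eta|\le\frac34|\sigma|$ for $|x|\le\delta$, and $H_qx=2\sigma\nu\ne0$. This proves (i).

For (ii), solve Hamilton's equations for $H$ with initial value $\alpha$ at $x=0$, and continue the resulting ray to all $t$. The map $\kappa$ follows the null bicharacteristics from the transversal $\{x=0\}$ to the transversal $\{t=0\}$, so it is a local symplectomorphism. A ray is determined by $\kappa(\alpha)$ and the sign of $\sigma$, which gives the injectivity. Finally, apply Lemma \ref{horo}(i) to $z=\gamma(T)$ and $z'=\gamma(t)$, with $T+\log x(\gamma(T))$ in place of $s$, and let $T\to\infty$. This gives $\gamma(t)\in\cB(s,y)$.
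\end{proof}

\section{Proof of Theorem \ref{main}}

We use four standard facts about the classes $I^m$ of Lagrangian distributions.
\begin{enumerate}
\item[(a)] The kernel of $\cos(t\sqrt L)$ lies in $I^{-1/4}(\R\times M\times M)$, for the Lagrangian
\[
\{(t,\gamma(t),\gamma(0);\ \sigma,-\sigma\dot\gamma(t)^\flat,\sigma\dot\gamma(0)^\flat):\ \sigma\neq0,\ \gamma\text{ a unit speed geodesic}\}.
\]
See \cite[Theorem 1.1]{DG}, to which the case of a complete manifold reduces by finite speed of propagation.
\item[(b)] Let $Q$ be a second order differential operator whose principal symbol $q$ vanishes on the Lagrangian of $u\in I^m$. Then $Qu\in I^{m+1}$, and its principal symbol is obtained by applying $-i\mathcal L_{H_q}+q_{\mathrm{sub}}$ to that of $u$ \cite[Theorem 25.2.4]{Ho}.
\item[(c)] Adjoints and products of properly supported Fourier integral operators of order zero associated with canonical graphs are again such operators, associated with the inverse and the composed graphs \cite[Theorems 25.2.2 and 25.2.3]{Ho}.
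\item[(d)] Let $Y$ be a submanifold of codimension $d$. If the Lagrangian of $u\in I^m$ is transversal to the set of covectors over $Y$ and disjoint from the conormal bundle of $Y$, then $u|_Y\in I^{m+d/4}$, for the restricted Lagrangian. Indeed, the two hypotheses say that a nondegenerate phase function remains one on $Y$.
\end{enumerate}
A \emph{smooth family} in $I^m$, with parameter $p\in\R^d$, is locally a sum of a smooth function and of oscillatory integrals whose phases and symbols are smooth in $p$, each phase being nondegenerate for every fixed $p$. As a distribution in all the variables together, such a family is Lagrangian of order $m-d/4$. Facts (a)--(d) hold for smooth families with the same proofs. These consist of solving ordinary differential equations and the Cauchy problem, stationary phase, and asymptotic summation, all of which preserve smooth dependence on parameters.

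Let $J=(\det h(x)/\det h(0))^{1/4}$ and $r=-\log x$. A direct computation in the collar gives
\begin{equation}\label{P}
P:=Jx^{-n/2}(\p_t^2+L)x^{n/2}J^{-1}=\p_t^2-\p_r^2+x^2\Delta'+xa .
\end{equation}
Here $a$ is smooth up to $x=0$, and $\Delta'$ is the operator on $N$ with quadratic form $\int|d_yf|^2_{h(x)}\dvol_{h(0)}$. In the coordinates $(s,x,y)$ we have $P=xQ$, where
\[
Q=-2\p_x\p_s-\p_xx\p_x+x\Delta'+a
\]
is smooth across $x=0$ and has principal symbol $q$. Call a subset of $\R_s\times N$ \emph{past compact} if its intersection with $\{s\le s_1\}$ is compact for every $s_1$.

The next lemma and proposition are versions with parameters of the energy estimate of \cite{Sa} and of the parametrix construction of \cite{SaWu}. We prove them in full, because the dependence on parameters is what we need at the front face.

\begin{lemma}\label{energy}
Let $v(s,x,y,w)$ be smooth for $0<x<\delta$, where $w$ is a parameter on which the metric may depend. Suppose that $v$ vanishes unless $(s,y)$ lies in a fixed past compact set, and that $Qv$ is smooth up to $x=0$. Then $v$ converges, as $x\to0$, in the $C^\infty$ topology in $(s,y,w)$.
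\end{lemma}

\begin{proof}
Let $v=0$ for $s\le s_0$, and fix $s_1$. We work in the coordinates $(t,r,y)$, in the strip $s_0\le t-r\le s_1$ and for $t$ large. There $x$ is comparable to $e^{-t}$, and $y$ stays in a compact set on the support of $v$. Let $Z$ run over $\p_t$, the $\p_{w_i}$, and finitely many vector fields that span $TN$. Put
\[
\cE_k(t)=\sum_{|\alpha|\le k}\int_{r\ge t-s_1}\int_N\big(|\p_tZ^\alpha v|^2+|\p_rZ^\alpha v|^2+x^2|d_yZ^\alpha v|^2\big)\dvol_{h(0)}\,dr .
\]
As $v$ vanishes for $r\ge t-s_0$, Poincar\'e's inequality in $r$ shows that $\cE_k$ also controls the $L^2$ norms of the $Z^\alpha v$, $|\alpha|\le k$.

By \eqref{P}, for $|\alpha|\le k$ the commutator $[P,Z^\alpha]v$ is a sum of terms $x^2\p_yZ^\beta v$ and $xZ^\beta v$ with $|\beta|\le k$ and bounded coefficients. Also $Z^\alpha Pv=xZ^\alpha Qv=O(x)$. Hence, with $f=Z^\alpha v$,
\[
\|(\p_t^2-\p_r^2+x^2\Delta')f\|_{L^2(r\ge t-s_1)}\le ce^{-t}(1+\cE_k^{1/2}).
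\]
Now differentiate $\cE_k$ and integrate by parts. The boundary term at $r=t-s_1$ is minus the integral of $|\p_tf+\p_rf|^2+x^2|d_yf|^2$, so it is not positive. Therefore $\cE_k'\le ce^{-t}(1+\cE_k)$, and every $\cE_k$ is bounded. By Sobolev's inequality in $r$ and $y$, every $Z^\alpha v$ is bounded in the strip.

Returning to the equation, we find that $(\p_t-\p_r)(\p_t+\p_r)Z^\alpha v=O(x)$ pointwise. Integrating from $s=s_0$ along the lines on which $t+r$ is constant, we obtain $(\p_t+\p_r)Z^\alpha v=O(x)$. In the coordinates $(s,x,y)$ we have $\p_t=\p_s$ and $\p_t+\p_r=-x\p_x$. So $\p_xZ^\alpha v$ is bounded for every $\alpha$, and the lemma follows.
\end{proof}

\begin{prop}\label{oneside}
For $\psi\in C_0^\infty(M)$, formula \eqref{C} defines a Fourier integral operator $\cC$ of order zero, associated with the relation $\{(\alpha,\kappa(\alpha)):\sigma\neq0\}$. It is a smooth family if $g$ depends on a parameter. Its kernel $\cC(s,y,z')$ is supported where $z'\in\cB(s,y)$, and it is determined by the metric within $\bar d$-distance $3e^s$ of $y$.
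\end{prop}

\begin{proof}
Let $z'$ range over an open set $U\Subset M$, and take $\delta$ as in Lemma \ref{rays} with $x>2\delta$ on $U$. For $0<x<\delta$ put
\[
V(s,x,y,z')=Jx^{-n/2}\p_tE_+(s-\log x,(x,y),z').
\]
Then $QV=0$, and $V\in I^{-1/4}$ by (a). As $J=1$ at $x=0$, the kernel of $\cC$ is the limit of $V$ as $x\to0$, once this is shown to exist. By Lemma \ref{rays}(i), the Lagrangian of $V$ continues along $H_q$ to a closed conic Lagrangian $\wtla$ over $|x|<\delta$. Each bicharacteristic in $\wtla$ covers the whole interval $|x|<\delta$ and is transversal to the level sets of $x$. By Lemma \ref{horo}(i), the support of $V$ and the part of $\wtla$ in $x\ge0$ lie over the past compact set
\[
A=\{(s,y):\ e^s\ge2\delta,\ \bar d(y,U)\le3e^s\}.
\]

Let $\theta(x)$ vanish for $x\le\delta/4$ and equal $1$ for $x\ge\delta/2$. By (b), $Q(\theta V)\in I^{3/4}(\wtla)$, and it is supported in $\delta/4\le x\le\delta/2$. We solve the successive transport equations given by (b), with symbols that vanish for $x\ge\delta/2$, and sum asymptotically. This yields $V_1\in I^{-1/4}(\wtla)$, smooth for $x>\delta/2$, such that $Q(\theta V+V_1)$ is smooth. Multiply $V_1$ by a cutoff that equals $1$ near $\{x\le\delta/2,\ (s,y)\in A\}$. We may then assume that $V_1$ vanishes for $x\ge3\delta/4$ and outside a past compact set of $(s,y)$, while $Q(\theta V+V_1)$ is still smooth near $\{x\ge0\}$.

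The remainder $v=(1-\theta)V-V_1$ satisfies $Qv=-Q(\theta V+V_1)$ for $x>0$. Extended by zero to $\R\times M$, the distribution $x^{n/2}J^{-1}v$ vanishes for $t\ll0$ and solves the wave equation with a smooth right-hand side. Hence $v$ is smooth for $x>0$, jointly with $w=(z',p)$. By Lemma \ref{energy} it has a smooth limit at $x=0$.

Near $x=0$ we have $V=V_1+v$. Since $\sigma\ne0$ on $\wtla$, the distribution $V_1$ depends smoothly on $x$, and (d) gives $V_1|_{x=0}\in I^0$. The restriction of $\wtla$ to $x=0$ is the twisted graph of $\kappa$, by the definition of $\kappa$.

For the last assertion, finite speed of propagation shows that $V$ at $(s,x,y)$ is supported in, and determined by the metric near, the closed $g$-ball of radius $s-\log x$ about $(x,y)$. Apply Lemma \ref{horo}(i) to this ball and let $x\to0$.
\end{proof}

We can now carry out the composition.

\begin{prop}\label{compose}
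On the set $y\ne y'$, the formula
\[
k(s,y,s',y')=4\int_M\cC(s,y,z)\,\cC(s',y',z)\dvol_g(z)
\]
defines an element of $I^0$. Its Lagrangian is the pull-back of $\La$ by $(s,y,s',y')\mapsto(s+s',y,y')$, where $\La$ is given by \eqref{La} for $(M,g)$. This Lagrangian is closed and embedded, and $k$ is a smooth family if $g$ depends on a parameter.
\end{prop}

\begin{proof}
Let $(s,y)$ and $(s',y')$ range over small neighborhoods of two points with $y\neq y'$. By Lemma \ref{horo}(ii), there is a real $\chi\in C_0^\infty(M)$ that equals $1$ near all the sets $\cB(s,y)\cap\cB(s',y')$. By the support property in Proposition \ref{oneside}, the integral is the kernel of $4(\cC\chi)(\cC\chi)^*$, whichever such $\chi$ we take. By (c), this is a Fourier integral operator of order zero for the relation
\[
\{(\alpha,\alpha'):\ \kappa(\alpha)=\kappa(\alpha')\}.
\]
By Lemma \ref{rays}(ii), the base point of $\kappa(\alpha)=\kappa(\alpha')$ lies in both horoballs, hence in a fixed compact set. So \eqref{bound} gives $|\eta|+|\eta'|\le c|\sigma|$, and the relation is closed.

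On the relation $|\sigma|=|\sigma'|$. The case $\sigma'=\sigma$ would give $\alpha=\alpha'$, which is excluded by $y\neq y'$. So $\sigma'=-\sigma$, and the relation is the graph of a symplectomorphism between open sets, hence embedded. The geodesics of $\alpha$ and $\alpha'$ are $\gamma(t)$ and $\gamma(-t)$ for a single $\gamma$. Therefore
\[
s+s'=\ell(\gamma),\qquad (y,\eta)=(y_+,-\sigma\eta_+),\qquad (y',\eta')=(y_-,-\sigma\eta_-).
\]
Conversely, every geodesic with $y_+\ne y_-$ gives such a pair. Changing the sign of $(\sigma',\eta')$, we obtain the pull-back of \eqref{La}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\cA(s,m)=\rho^n\cK_0(s+2\log\rho,\beta(m))$ for $\rho>0$, so that \eqref{mainformula} holds. For $M=\intx$, Proposition \ref{factor} says that $k(s,y,s',y')=\cK_0(s+s',y,y')$. The Lagrangian of $k$ is invariant under $(s,s')\mapsto(s+c,s'-c)$, and $\sigma\neq0$ on it. So we may restrict to $s'=0$ by (d), and we obtain $\cK_0\in I^{1/4}(\La)$ on $y\ne y'$. This proves the theorem for $\rho>0$.

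It remains to treat the front face. There we use the dilation that defines the normal operator in \cite{MM}; it is also applied to short geodesics in \cite{GGSU}. Another choice of $\rho$ changes $\cA$ by a smooth factor and a smooth shift in $s$. We may therefore use local coordinates on $\p X$ and write
\[
y'=b,\qquad y=b+\rho\omega,\qquad |\omega|=1,
\]
so that $(\rho,\omega,b)$ are coordinates on $\bxo$. Fix a point $(s_*,0,\omega_*,b_*)$ of the front face, and fix $s_1>\max(s_*,0)$.

Let $R$ be large, and let $\Theta\in C_0^\infty(\R^{n+1};\R^{n+1})$ be the identity on the ball of radius $R$. Regard $h$ as a matrix-valued function of $(x,y)$. For $p=(\rho,b)$ near $p_*=(0,b_*)$, with $\rho$ of either sign, define a metric on the half-space of points $\hat z=(\hat x,\hat y)$ by
\[
g_p=\frac{d\hat x^2+h_p}{\hat x^2},\qquad h_p(\hat z)=h\big((0,b)+\rho\,\Theta(\hat z)\big).
\]
This is a smooth family of metrics of the second type in Section 3. Let $\cC_p$ and $k_p$ be the corresponding kernels. For $\rho>0$ the dilation $\Phi_p(\hat z)=(0,b)+\rho\hat z$ is an isometry from $g_p$ to $g$ on the half-ball $|\hat z|<R$, and $x=\rho\hat x$.

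Take $R$ so large that this half-ball contains all points within distance $3e^{s_1}$, for the metric $\hat x^2g_p$, of the boundary points with $|\hat y|<2$. This choice does not depend on $\Theta$, because for $p$ near $p_*$ the values of $h_p$ are close to $h(0,b_*)$. Then \eqref{C} and the last assertion of Proposition \ref{oneside} give, for $s<s_1$, $|\hat y|<2$ and $\rho>0$,
\[
\cC\big(s+\log\rho,\,b+\rho\hat y,\,\Phi_p(\hat z)\big)=\rho^{-n/2}\,\cC_p(s,\hat y,\hat z),
\]
and the two kernels are supported in the image of the half-ball and in the half-ball, respectively. Consequently
\begin{equation}\label{scale}
\rho^n\cK_0(s+s'+2\log\rho,\,b+\rho\hat y,\,b+\rho\hat y')=k_p(s,\hat y,s',\hat y')
\end{equation}
near $(s,\hat y,s',\hat y')=(s_*,\omega_*,0,0)$. By Lemma \ref{rays}(ii) the geodesics that occur also stay in these sets, so $\Phi_p$ identifies the Lagrangians of the two sides as well.

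By Proposition \ref{compose}, the right side of \eqref{scale} is a smooth family in $I^0$ across $\rho=0$. As a distribution in $(s,\hat y,s',\hat y',p)$ it is thus Lagrangian of order $-(n+1)/4$. We identify its Lagrangian. The metric $g_{p_*}$ is hyperbolic. Two distinct boundary points are joined by exactly one of its geodesics, a semicircle, and $\ell=2\log|\hat y-\hat y'|_{h(0,b_*)}$. So the Lagrangian of $k_{p_*}$ is the conormal bundle of the hypersurface
\[
s+s'=2\log|\hat y-\hat y'|_{h(0,b_*)}.
\]
Now let $p$ vary. The part of the Lagrangian where $\sigma=1$ is proper over the base, by \eqref{bound}. It has at most one point over $(s_*,\omega_*,0,0,p_*)$, and near such a point $(\hat y,s',\hat y',p)$ are coordinates on it. The part where $\sigma=-1$ is its negative. Hence, over a neighborhood of this base point, the Lagrangian is either empty or the conormal bundle of a smooth graph $s=\varphi(\hat y,s',\hat y',p)$.

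We may therefore use (d) to restrict to the submanifold $\{s'=0,\ \hat y'=0,\ |\hat y|=1\}$, which has codimension $n+2$. The result is a distribution of $(s,\rho,\omega,b)$, defined for $\rho$ of both signs. It is either smooth, or conormal to $s=\varphi(\omega,0,0,\rho,b)$ and of order
\[
-\frac{n+1}4+\frac{n+2}4=\frac14 .
\]
By \eqref{scale}, for $\rho>0$ this distribution is $\cA$ and its Lagrangian is $\La_{\p+}\cup\La_{\p-}$. Thus $\La_{\p\pm}$ are locally empty or the two halves of a conormal bundle. In particular they are disjoint, smooth up to $\rho=0$ and transversal to it. Splitting $\cA$ according to the sign of $\sigma$ completes the proof.
\end{proof}

\end{document}
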